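\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cost}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Topt}{\dot T_{\rm opt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Optimal response beyond first order for expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how to perturb an expanding circle map $T$, within a ball of the Sobolev space $H^s$, so as to maximise the expectation of an observable, the modulus of a simple isolated eigenvalue $\lambda$ of the transfer operator, or the spectral gap. Froyland and Galatolo solved the linearised problem in $H^4$ for an observable and for a single eigenvalue. We show that the linearised spectral problem has a solution, necessarily unique, if and only if $s$ exceeds the root $s_c$ of the pressure equation $P(-(2s-1)\log|T'|)=2\log|\lambda|$. We then remove the linearisation. For every $s>\max\{s_c,3/2\}$ the spectral objective itself has a unique maximiser on each small ball, and these maximisers are tangent to the optimal infinitesimal perturbation. This range of $s$ cannot be enlarged. The same conclusion holds for $C^2$ observables when $s>3/2$, and for square-integrable observables when $s>2$.
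\end{abstract}

\maketitle

\section{Introduction}

The invariant density of a smooth expanding map $T_0:S^1\to S^1$, and the simple isolated eigenvalues of its transfer operator, vary differentiably under smooth perturbations of the map. Let $F(u)$ be a quantity built from these objects for the map $T_0+u$, and let $J$ be its derivative at $u=0$. Froyland and Galatolo \cite{FG} asked which direction $\dot T$ of unit norm makes $J(\dot T)$ largest. They took $T_0\in C^4$, measured $\dot T$ in $H^4$, and let $F$ be the expectation of a bounded observable or a simple positive eigenvalue larger than $1/\inf|T_0'|$. Assuming that $J$ does not vanish identically, they proved that there is a unique optimal direction $\Topt$ and found its Fourier coefficients.

A first question is which norms can be used. For the spectral problem we give an exact answer. If $\lambda$ is a simple isolated eigenvalue, real or complex, then an optimal direction in $H^s$ exists if and only if $s>s_c$, where
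\[
P\big(-(2s_c-1)\log|T_0'|\big)=2\log|\lambda|
\]
and $P$ is topological pressure. The optimum is then unique, with no non-vanishing hypothesis. The same is true for the spectral gap when several simple eigenvalues determine it. For $C^\infty$ maps the result covers every simple eigenvalue with $0<|\lambda|<1$, and in the setting of \cite{FG} one has $1<s_c<2$. The exponent $s_c$ also gives the rate of the unbounded growth of the optimal response that was observed numerically in \cite[Section 7.2]{FG}.

Our main question concerns perturbations of positive size. The direction $\Topt$ solves a first-order approximation of the problem of maximising $F(u)$ subject to $\|u\|_{H^s}\le\varepsilon$. We show that for every $s>\max\{s_c,3/2\}$ and all small $\varepsilon$, this nonlinear problem has exactly one solution $u_\varepsilon$, and that
\[
u_\varepsilon=\varepsilon\Topt+o(\varepsilon),\qquad F(u_\varepsilon)=F(0)+\varepsilon J(\Topt)+O(\varepsilon^2).
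\]
This is the whole range in which such a statement can hold. For $s\le s_c$ the response is unbounded, and for $s\le3/2$ every ball contains maps with critical points. For observables we obtain the same result for all $s>3/2$ if the observable is $C^2$, and for $s>2$ if it is only square integrable. In particular the result holds under the hypotheses of \cite{FG}.

The difficulty is that each differentiation of the transfer operator with respect to the map costs one derivative. Close to the threshold, standard perturbation theory therefore gives no bound on second differences of $F$ along straight segments. We instead compare two candidate optimisers after pulling a suitable fractional derivative of each back by its topological conjugacy with $T_0$. The conjugacies are in general singular, so each pull-back loses a little regularity. We show that optimisers gain more regularity than is lost, and that averaging two different optimisers in the new coordinates would give a strictly better perturbation.

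Optimal linear response was studied for Markov chains in \cite{ADF} and for integral operators in \cite{AFG}. Since \cite{FG} it has been developed for hyperbolic diffeomorphisms \cite{GN,FP}, stochastic differential equations \cite{DS} and data-driven models \cite{FGP}. These works optimise over infinitesimal perturbations. For functionals with a Lipschitz gradient, uniqueness of the optimum on small balls is known from the work of Polyak \cite{Po} and Ricceri \cite{Ri}, and our use of a penalised problem follows the same idea. Differentiating through the conjugacy is classical in linear response \cite{Ru}. Smooth dependence of a conjugated operator on the conjugating diffeomorphism goes back to Ebin and Marsden \cite{EM}, and is due to Escher and Kolev \cite{EK} for Fourier multipliers. Lemma \ref{lem:key} is a version for H\"older homeomorphisms. Our midpoint argument is reminiscent of McCann's displacement convexity \cite{Mc}.

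On the spectral side, pressure formulae for essential spectral radii appear in \cite{GuL}. A threshold analogous to $s_c$ governs the membership of Koenigs eigenfunctions in Hardy spaces \cite{BS,PC}. J\'ez\'equel \cite{Je} proved that isolated eigenvalues are generically simple and that their eigenfunctionals have full support, which is closely related to the non-vanishing of $J$. For observables, $J$ is built from a Birkhoff sum viewed as a distribution, an object studied in \cite{GS}.

In Section \ref{sec:setup} we fix the setting and state the response formulae. Section \ref{sec:inf} solves the infinitesimal problem (Theorem \ref{thm:inf}). Section \ref{sec:fin} solves the finite problem (Theorem \ref{thm:fin}). Appendix \ref{app:A} contains the transfer operator estimates, and Appendix \ref{app:B} the estimates in the coordinates given by the conjugacy.

\section{Response of invariant densities and isolated eigenvalues on Sobolev spaces}\label{sec:setup}

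Let $S^1=\R/\mathbb Z$ and $e_n(x)=\exp(2\pi inx)$. We identify circle maps with their lifts. A \emph{multiplier of order} $\mu$ is an operator $e_n\mapsto a(n)e_n$ whose symbol $a\in C^\infty(\R)$ satisfies $|a^{(k)}(\xi)|\le C_k(1+|\xi|)^{\mu-k}$ for all $k$. We write $\Lambda^t$ for the multiplier with symbol $(1+\xi^2)^{t/2}$, and $\|f\|_t=\|\Lambda^tf\|_{L^2}$ for the norm of $H^t$. Throughout we assume:
\begin{enumerate}
\item[(A0)] $T_0\in C^r$ for an integer $r\ge4$.
\item[(A1)] $|T_0'|\ge\alpha^{-1}$ for some $0<\alpha<1$.
\end{enumerate}
For real $u$ that is small in some $H^b$ with $b>3/2$, the map $T_u=T_0+u$ is expanding and has a H\"older derivative. We denote its invariant probability density by $f_u$ and its transfer operator by
\[
L_uf(x)=\sum_{T_uy=x}\frac{f(y)}{|T_u'(y)|}.
\]
For $t\ge0$ put
\begin{equation}\label{rho}
\rho(t)=\lim_{n\to\infty}\max_x\Big(\sum_{T_0^ny=x}|(T_0^n)'(y)|^{-1-2t}\Big)^{1/(2n)}=e^{P(-(1+2t)\log|T_0'|)/2}.
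\end{equation}
This function is continuous and strictly decreasing, with $\rho(0)=1$ and $\rho(t)\le\alpha^t$.

\begin{proposition}\label{prop:stab}
Let $3/2<b\le r$ and $0<t\le b-1$.
\begin{enumerate}
\item[(I)] For $u$ near $0$ in $H^b$, the operators $L_u$ are uniformly bounded on $H^t$ and strongly continuous in $u$. The essential spectral radius of $L_0$ on $H^t$ is at most $\rho(t)$. Its eigenvalues of larger modulus, and their generalised eigenspaces, are the same as on $H^{r-1}$.
\item[(II)] Let $\Gamma\subset\{|z|>\rho(t)\}$ be compact and disjoint from the spectrum of $L_0$. For $z\in\Gamma$ and $u$ near $0$ in $H^b$, the resolvents $(z-L_u)^{-1}$ are uniformly bounded on $H^t$ and strongly continuous in $u$. If $\Gamma$ is a small circle around an eigenvalue, the rank of the corresponding spectral projection $\Pi_u$ does not depend on $u$.
\end{enumerate}
\end{proposition}

Call $\lambda$ \emph{admissible} if it is an algebraically simple eigenvalue of $L_0$ on $H^{r-1}$ with $\rho(r-3)<|\lambda|<1$, and write $\lambda(u)$ for its continuation. Since $\rho(1)\le\alpha$, the eigenvalues considered in \cite{FG} are admissible; they are the same on $W^{1,1}$ and $H^1$ by \cite[Lemma A.3]{Ba}. We treat three objectives.
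\begin{enumerate}
\item[(O)] $F(u)=\int cf_u$, where $c\in L^2$ is real and not almost everywhere constant.
\item[(E)] $F(u)=|\lambda_1(u)|$ or $F(u)=-|\lambda_1(u)|$, where $\lambda_1$ is admissible.
\item[(G)] $F(u)=1-\max_j|\lambda_j(u)|$, where $\lambda_1,\dots,\lambda_k$ are the eigenvalues of $L_0$ of largest modulus other than $1$, and all are assumed admissible. By Proposition \ref{prop:stab} this is the spectral gap of $L_u$.
\end{enumerate}
We write $F=\min_jF_j$, with $F_j=1-|\lambda_j(\cdot)|$ in case (G) and a single term $F_1=F$ otherwise. In cases (E) and (G) we define $s_c$ by $\rho(s_c-1)=|\lambda_1|$. In case (O) we set $s_c=1$. In all cases
\[
s_*:=\max\{s_c,3/2\}<r-2 .
\]
Let $v_j\in H^{r-1}$ and $\varphi_j$ be an eigenfunction and an eigenfunctional for $\lambda_j$, with $\varphi_j(v_j)=1$. For real $Y$ define
\begin{align}
J_1(Y)&=-\int c\,(I-L_0)^{-1}L_0\big((Yf_0/T_0')'\big)&&\text{in case (O)},\label{JO}\\
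J_j(Y)&=\mp|\lambda_j|\operatorname{Re}\varphi_j\big((Yv_j/T_0')'\big)&&\text{in cases (E), (G)}.\label{JE}
\end{align}
The inverse in \eqref{JO} acts on functions of zero mean. The sign in \eqref{JE} is $-$ when $F=|\lambda_1|$ and $+$ otherwise. By Proposition \ref{prop:stab}(I), each $J_j$ is bounded on $H^\sigma$ for every $\sigma>s_c$. We extend $J_j$ complex-linearly, and for real $Y$ we set $J(Y)=\min_jJ_j(Y)$.

\begin{proposition}\label{prop:resp}
\ \begin{enumerate}
\item[(I)] Let $s_*<b\le r-2$. Each $F_j$ is continuous near $0$ in $H^b$, and
\[
\frac{F_j(\delta\tilde Y)-F_j(0)}{\delta}\to J_j(Y)\qquad\text{as $\delta\downarrow0$ and $\tilde Y\to Y$ in $H^b$}.
\]
Consequently the same holds for $F$ and $J$.
\item[(II)] In case (O), let $0<t\le1$. For $u$ near $0$ in $H^{2+t}$ and $Y\in H^{2+t}$, the directional derivative $DF(u)Y$ exists and $|DF(u)Y|\le C\|Y\|_{1+t}$. For $u\pm Y$ near $0$ in $H^{3+t}$,
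\begin{equation}\label{euler}
|F(u+Y)+F(u-Y)-2F(u)|\le C\|Y\|_{2+t}^2 .
\end{equation}
\end{enumerate}
\end{proposition}

For smoother perturbations, the formulae in (I) are those of \cite{FG}. Both propositions are proved in Appendix \ref{app:A}.

Finally, we fix $s\ge0$ and measure the size of a real perturbation by the \emph{cost}
\[
\cost{u}^2=\sum_nm(n)|\hat u(n)|^2,
\]
where $m$ is an even symbol of order $2s$ with $m(\xi)\ge C^{-1}(1+|\xi|)^{2s}$. This is an equivalent Hilbert norm on $H^s$. The norm used in \cite{FG} has $m(\xi)=\sum_{l=0}^4(2\pi\xi)^{2l}$.

\section{Optimisation over infinitesimal perturbations}\label{sec:inf}

The problem in this section is
\begin{equation}\label{Pinf}
\text{maximise }J(\dot T)\quad\text{subject to}\quad\cost{\dot T}\le1 .
\end{equation}

\subsection{A lower bound for the spectral response}

\begin{lemma}\label{lem:lower}
In cases (E) and (G), let $\bar J$ be a convex combination of the $J_j$. For all small $\delta>0$ there is a real function $Y_\delta$ with
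\[
\bar J(Y_\delta)\ge\delta^{-s_c},\qquad\|Y_\delta\|_\sigma\le C\delta^{-\sigma}\quad(0\le\sigma\le r-1).
\]
In particular, $\bar J$ is not bounded for the norm of $H^{s_c}$.
\end{lemma}

\begin{proof}
Put $\varrho=|\lambda_1|$ and $\omega_j(X)=\varphi_j(X')$. Add $\bar\lambda_1$ to the list of eigenvalues if it is missing, and expand the real parts in \eqref{JE}. We obtain
\[
\Omega(X):=\bar J(T_0'X)=\sum_{j=1}^kb_j\,\omega_j(v_jX),
\]
where the $\lambda_j$ are distinct and of modulus $\varrho$. All contributions to the coefficients $b_j$ have the same sign, so after relabelling $b_1\ne0$. Since $v_1$ has zero mean and $\varphi_1(v_1)=1$, we have $\omega_1\neq0$. Using a partition of unity, choose a smooth $\psi$ compactly supported in a proper open arc $I$ with $\omega_1(\psi)\ne0$. Choose also a closed arc $K$ of positive length on which $v_1$ does not vanish.

For an inverse branch $y:I\to S^1$ of $T_0^n$, let $\psi_y$ equal $\psi\circ T_0^n$ on $y(I)$ and $0$ elsewhere. If $\epsilon$ is the sign of $T_0'$, then $L_0^n((v_j\psi_y)')=\epsilon^n((v_j\circ y)\psi)'$. Hence
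\begin{equation}\label{branch}
\omega_j(v_j\psi_y)=\varrho^{-n}\zeta_j^n\,\omega_j\big((v_j\circ y)\psi\big),\qquad\zeta_j=\epsilon\varrho/\lambda_j .
\end{equation}

Let $p$ be a fixed point of $T_0$. The \emph{cylinders of depth} $n$ are the closed arcs into which $T_0^{-n}(p)$ divides the circle. For $l\ge1$ some component of $T_0^{-l}I$ misses $p$. Thus each cylinder $Z$ of depth $n$ contains $y_l(I)$ for some inverse branch $y_l$ of $T_0^{n+l}$. Fix $x\in Z$. By bounded distortion, $v_j\circ y_l-v_j(x)\to0$ in $C^{r-2}(I)$ as $n\to\infty$, uniformly in $Z$. Since $\omega_j$ is bounded on $H^{r-2}$, \eqref{branch} gives
\[
\varrho^{n+l}\,\Omega(\psi_{y_l})=\sum_{j=1}^k\zeta_j^l\cdot b_j\zeta_j^nv_j(x)\omega_j(\psi)+o(1),\qquad1\le l\le k .
\]
The Vandermonde matrix $(\zeta_j^l)$ is invertible and $|\zeta_j|=1$. So if $Z\subset K$ and its depth $n(Z)$ is large, one of these $k$ functions, which we call $\psi_Z$, satisfies
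\[
|\Omega(\psi_Z)|\ge C^{-1}\varrho^{-n(Z)}.
\]
It is supported in $Z$, and $|\psi_Z^{(i)}|\le C|Z|^{-i}$ for $i\le r$ by bounded distortion.

The maximal cylinders of length at most $\delta$ partition the circle, and their lengths are comparable to $\delta$. Let $\mathcal Z$ consist of those contained in $K$. They cover the middle half of $K$ when $\delta$ is small. The potential $-(2s_c-1)\log|T_0'|$ has pressure $2\log\varrho$. Its Gibbs measure $\mu$ has full support and satisfies $\mu(Z)\le C\varrho^{-2n(Z)}|Z|^{2s_c-1}$ \cite{Bo}. Therefore
\[
\sum_{Z\in\mathcal Z}|\Omega(\psi_Z)|^2\ge C^{-1}\delta^{1-2s_c}.
\]
Let $X=\sum_{\mathcal Z}a_Z\psi_Z$, where $a_Z$ is proportional to $\overline{\Omega(\psi_Z)}$ with a positive factor chosen so that $\sum|a_Z|^2=\delta^{-1}$. Then $\Omega(X)\ge C^{-1}\delta^{-s_c}$. The supports are disjoint, so $\|X\|_\sigma\le C\delta^{-\sigma}$ for integers $0\le\sigma\le r$, and then for real $\sigma$ by interpolation. Take $Y_\delta$ to be a fixed multiple of $T_0'\operatorname{Re}X$.

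Finally, $\delta^{s_c}Y_\delta$ is bounded in $H^{s_c}$ and tends to $0$ in $L^2$. It thus tends to $0$ weakly in $H^{s_c}$, whereas $\bar J(\delta^{s_c}Y_\delta)\ge1$.
\end{proof}

\subsection{The optimal perturbation and the range of Sobolev exponents}

\begin{theorem}\label{thm:inf}
Assume (A0) and (A1), and let $F$ be one of the objectives (O), (E), (G).
\begin{enumerate}
\item[(I)] If $s>s_c$, then Problem \eqref{Pinf} has a unique solution $\Topt$, and the optimal value $\nu$ is positive. They are given by
\[
\Topt=\frac1\nu\sum_n\frac{\overline{J_*(e_n)}}{m(n)}\,e_n,\qquad\nu^2=\sum_n\frac{|J_*(e_n)|^2}{m(n)},
\]
where $J_*$ is the convex combination of the $J_j$ that minimises the last sum. Moreover $\Topt\in H^{2s-\sigma}$ for every $\sigma>s_c$.
\item[(II)] If $s\le s_c$, then in cases (E) and (G) the functional $J$ is unbounded above on the real trigonometric polynomials of cost at most $1$. The same holds in case (O) unless $c=\psi-\psi\circ T_0+\mathrm{const}$ for some $\psi\in L^2$.
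\end{enumerate}
\end{theorem}

\begin{proof}
Consider first case (O), and suppose that $J$ is bounded on $H^1$. Since $f_0>0$, \eqref{JO} shows that there is $\chi\in L^2$ with $\int c\,(I-L_0)^{-1}L_0g=\int\chi g$ for all $g\in H^1$ of zero mean. Replacing $g$ by $g-L_0g$ gives $\chi-\chi\circ T_0=c\circ T_0+\mathrm{const}$. Thus $c$ has the form in (II) with $\psi=c+\chi$. If $J=0$ we may take $\chi=0$, and then $c$ is constant. This proves (II) in case (O) and shows that $J\ne0$.

For (I), let $g_j$ be the Riesz representative of $J_j$ for the cost inner product. Let $g_*$ be the point of least cost in the convex hull of the $g_j$, and put $\nu=\cost{g_*}$. By Lemma \ref{lem:lower} or the previous paragraph, $\nu>0$. Minimality gives $\langle g_j,g_*\rangle\ge\nu^2$ for all $j$, so $J(g_*/\nu)\ge\nu$. On the unit ball $J(Y)\le\langle g_*,Y\rangle\le\nu$, and the second inequality is strict unless $Y=g_*/\nu$. Expanding $g_*$ in Fourier series gives the formulae. The regularity follows because $J_*$ is bounded on $H^\sigma$.

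For (II) in cases (E) and (G), suppose that $J\le R$ on the set $B$ of real trigonometric polynomials of cost at most $1$. The convex set $\{(J_j(Y))_j:Y\in B\}$ then misses the open orthant $\{y:y_j>R\text{ for all }j\}$. Separating the two sets gives a convex combination $\bar J$ with $\bar J\le R$ on $B=-B$. This contradicts Lemma \ref{lem:lower}.
\end{proof}

The experiments in \cite{FG} use the weights $m_\gamma(\xi)=\sum_{l=0}^4(2\pi\xi/\gamma)^{2l}$ with $\gamma$ large.

\begin{corollary}
In case (E) with $|\lambda_1|>\alpha$, the optimal value for the weight $m_\gamma$ is $\gamma^{s_c+o(1)}$ as $\gamma\to\infty$.
\end{corollary}

\begin{proof}
Here $s_c<2$. For $s_c<\sigma<3$ we have $(1+n^2)^\sigma\le C\gamma^{2\sigma}m_\gamma(n)$, which gives the upper bound. For the lower bound, fix $0<\theta<1$, let $\delta=\gamma^{-\theta}$, and truncate $Y_\delta$ to frequencies $|n|\le\gamma$. The truncation has bounded cost. The remainder has $H^\sigma$ norm at most $C\gamma^{\sigma-3}\delta^{-3}$, which is $o(\delta^{-s_c})$ if $\sigma$ is close to $s_c$.
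\end{proof}

\section{Optimisation over finite perturbations}\label{sec:fin}

We now turn to the nonlinear problem
\begin{equation}\label{Pfin}
\text{maximise }F(u)\quad\text{subject to}\quad\cost{u}\le\varepsilon .
\end{equation}

\begin{theorem}\label{thm:fin}
Assume (A0) and (A1), let $F$ be one of the objectives (O), (E), (G), and let $s>\max\{s_c,3/2\}$. In case (O) assume that $s>2$ or $c\in C^2$. There is $\varepsilon_0>0$ such that for $0<\varepsilon\le\varepsilon_0$, Problem \eqref{Pfin} has exactly one solution $u_\varepsilon$. It satisfies $\cost{u_\varepsilon}=\varepsilon$ and, as $\varepsilon\to0$,
\[
\frac{u_\varepsilon}{\varepsilon}\to\Topt\ \text{ in }H^s,\qquad F(u_\varepsilon)=F(0)+\nu\varepsilon+O(\varepsilon^2).
\]
\end{theorem}

The bound $s>\max\{s_c,3/2\}$ cannot be weakened. If $s\le3/2$, the functional $u\mapsto u'(0)$ is unbounded on $H^s$, so every ball contains a smooth $u$ for which $T_u$ has a critical point. If $3/2<s\le s_c$, then Theorem \ref{thm:inf}(II) and Proposition \ref{prop:resp} show that the attainable gain in $F$, divided by $\varepsilon$, tends to infinity. We do not settle uniqueness for observables outside $C^2$ when $3/2<s\le2$. In that case the proof below still shows that maximisers exist and that $u_\varepsilon/\varepsilon\to\Topt$ for any choice of them.

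\subsection{Coordinates given by the conjugacy}

For $u$ small in $C^1$, let $h_u$ be the homeomorphism near the identity with $T_u\circ h_u=h_u\circ T_0$. Fix $0<\beta<1/50$ with $s-11\beta>s_*$, and abbreviate
\[
H^{[j]}=H^{3/4+j\beta},\qquad\|\cdot\|_{[j]}=\|\cdot\|_{3/4+j\beta}.
\]
For $|j|\le11$ these exponents lie in $(1/2,1)$. Let $A$ be the multiplier with symbol $m(\xi)^{1/2}(1+\xi^2)^{-3/8}$. It has order $s-3/4$, and $\cost u=\|Au\|_{[0]}$. Define
\[
w(u)=(Au)\circ h_u,\qquad Q_u(w,\tilde w)=\langle w\circ h_u^{-1},\tilde w\circ h_u^{-1}\rangle_{H^{3/4}},
\]
so that $\cost u^2=Q_u(w(u),w(u))$. The next proposition says that $w(u)$ is a coordinate in which the objective and the form $Q_u$ have controlled second differences.

\begin{proposition}\label{prop:chart}
Let $s>s_*$, and in case (O) assume $c\in C^2$. There are $\varepsilon_1,C>0$ such that the following hold on $\cU=\{u:\|Au\|_{[-2]}\le\varepsilon_1\}$.
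\begin{enumerate}
\item[(I)] $\|f\circ h_u^{\pm1}\|_{[j-1]}\le C\|f\|_{[j]}$ for all integers $|j|\le10$.
\item[(II)] Every real $w$ with $\|w\|_{[-1]}\le\varepsilon_1/C$ equals $w(u)$ for exactly one $u=u(w)\in\cU$.
\item[(III)] Let $u_-,u_\circ,u_+\in\cU$ and $w_i=w(u_i)$, and put
\[
d_1=\max_\pm\|w_\pm-w_\circ\|_{[-9]},\qquad d_2=d_1^2+\|w_++w_--2w_\circ\|_{[-9]}.
\]
Let $G$ be one of the $F_j$, or let $G(u)=Q_u(w,\tilde w)$ for fixed real $w,\tilde w\in H^{[2]}$ with $\|w\|_{[2]}\le1$ and $\|\tilde w\|_{[-1]}\le1$. Then
\[
|G(u_\pm)-G(u_\circ)|\le Cd_1,\qquad|G(u_+)+G(u_-)-2G(u_\circ)|\le Cd_2 .
\]
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{app:B}.

\subsection{The penalised problem}

Fix a small closed ball $\cB=\{\cost u\le R\}$, contained in $\cU$ whenever Proposition \ref{prop:chart} applies. For $\tau\ge0$ set
\[
\cE_\tau(u)=\tfrac12\cost u^2-\tau F(u).
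\]
The embedding $H^s\subset H^b$ is compact for $b<s$, so $F$ is weakly continuous on $\cB$ by Proposition \ref{prop:resp}(I). Hence $\cE_\tau$ attains its minimum on $\cB$, and Problem \eqref{Pfin} has a solution for $\varepsilon\le R$. Under the hypotheses of Theorem \ref{thm:fin}, Proposition \ref{prop:chart} or Proposition \ref{prop:resp}(II) gives
\begin{equation}\label{lip}
|F(u)-F(0)|\le C\cost u\qquad(u\in\cB).
\end{equation}
Comparing with $u=0$, we see that every minimiser of $\cE_\tau$ satisfies $\cost u\le C\tau$.

\begin{lemma}\label{lem:gain}
Under the hypotheses of Proposition \ref{prop:chart} and for small $\tau$, every minimiser $u$ of $\cE_\tau$ on $\cB$ satisfies $\|w(u)\|_{[2]}\le C\tau$.
\end{lemma}

\begin{proof}
Let $W=Au$. For $N\ge1$ let $W_N$ be its truncation to frequencies $|n|\le N$, and put $r_N=\|W-W_N\|_{[0]}$ and $\tilde w=W_N\circ h_u$. By Proposition \ref{prop:chart}(I),
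\[
\|\tilde w\|_{[-1]}\le C\tau,\qquad\|\tilde w\|_{[2]}\le CN^{3\beta}\tau,\qquad\|\tilde w-w(u)\|_{[-9]}\le CN^{-8\beta}r_N .
\]
Thus $\tilde u=u(\tilde w)$ is defined and lies in $H^s$. We have $Q_u(\tilde w,\tilde w)=\|W_N\|_{[0]}^2=\cost u^2-r_N^2$. The first inequality in Proposition \ref{prop:chart}(III) therefore gives
\[
\cost{\tilde u}^2=Q_{\tilde u}(\tilde w,\tilde w)\le\cost u^2-r_N^2+C\tau^2N^{-5\beta}r_N,\qquad|F(\tilde u)-F(u)|\le CN^{-8\beta}r_N .
\]
In particular $\tilde u\in\cB$. Now $\cE_\tau(u)\le\cE_\tau(\tilde u)$ yields $r_N\le C\tau N^{-5\beta}$ for all $N$. Summing over dyadic $N$ gives $\|W\|_{[3]}\le C\tau$, and we apply (I) once more.
\end{proof}

\begin{lemma}\label{lem:unique}
Under the hypotheses of Theorem \ref{thm:fin} there is $\tau_0>0$ such that, for $0\le\tau\le\tau_0$, the functional $\cE_\tau$ has a unique minimiser $u^\tau$ on $\cB$.
\end{lemma}

\begin{proof}
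Let $u_+$ and $u_-$ be minimisers. Suppose first that Proposition \ref{prop:chart} applies. Write $w(u_\pm)=w_\circ\pm z$ and put $d=\|z\|_{[-1]}$. By Lemma \ref{lem:gain}, $w_\circ$ and $z$ are $O(\tau)$ in $H^{[2]}$. Hence $u_\circ=u(w_\circ)$ is defined, has cost $O(\tau)$, and lies in $\cB$. For this triple $d_1\le d$ and $d_2\le d^2$. With $Q_i=Q_{u_i}$,
\begin{align*}
\cost{u_+}^2+\cost{u_-}^2-2\cost{u_\circ}^2={}&(Q_++Q_-)(z,z)+2(Q_+-Q_-)(w_\circ,z)\\
&+(Q_++Q_--2Q_\circ)(w_\circ,w_\circ).
\end{align*}
By (I), $Q_\pm(z,z)=\|z\circ h_{u_\pm}^{-1}\|_{[0]}^2\ge C^{-1}d^2$. By (III), the other two terms are $O(\tau d^2)$. Choose $j$ with $F(u_\circ)=F_j(u_\circ)$. Then
\[
F(u_+)+F(u_-)-2F(u_\circ)\le F_j(u_+)+F_j(u_-)-2F_j(u_\circ)\le Cd^2 .
\]
Altogether
\[
0\ge\cE_\tau(u_+)+\cE_\tau(u_-)-2\cE_\tau(u_\circ)\ge(C^{-1}-C\tau)d^2 .
\]
For small $\tau$ this forces $d=0$, and $u_+=u_-$ by (II).

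It remains to treat case (O) with $s>2$. Put $t=\min\{s-2,1\}$. A minimiser $u$ is interior to $\cB$, so $\langle u,Y\rangle=\tau DF(u)Y$ for the cost inner product and all $Y\in H^s$. Proposition \ref{prop:resp}(II) then gives
\begin{equation}\label{gain2}
\|u\|_{3+t}\le\|u\|_{2s-1-t}\le C\tau .
\end{equation}
Write $u_\pm=u_\circ\pm Y$. By \eqref{euler}, $0\ge\cE_\tau(u_+)+\cE_\tau(u_-)-2\cE_\tau(u_\circ)\ge(1-C\tau)\cost Y^2$, so $Y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fin}}

\emph{Uniqueness.} By Proposition \ref{prop:resp}(I),
\[
\cE_\tau(\tau\nu\Topt)-\cE_\tau(0)=-\tfrac12\nu^2\tau^2+o(\tau^2).
\]
On the other hand $\cE_\tau(u^\tau)-\cE_\tau(0)\ge-C\tau\cost{u^\tau}$ by \eqref{lip}. After decreasing $\tau_0$ we therefore have
\begin{equation}\label{taueps}
C^{-1}\tau\le\cost{u^\tau}\le C\tau .
\end{equation}
Let $\tau_n\to\tau$ in $[0,\tau_0]$, and pass to a subsequence along which $u^{\tau_n}$ converges weakly to some $u$. Then
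\[
\cE_\tau(u)\le\liminf\cE_{\tau_n}(u^{\tau_n})\le\limsup\cE_{\tau_n}(u^{\tau_n})\le\cE_\tau(u^\tau).
\]
By Lemma \ref{lem:unique}, $u=u^\tau$, and the costs converge. Thus $\tau\mapsto\cost{u^\tau}$ is continuous. Put $\varepsilon_0=\cost{u^{\tau_0}}$. For $0<\varepsilon\le\varepsilon_0$, choose $\tau>0$ with $\cost{u^\tau}=\varepsilon$. If $\cost u\le\varepsilon$ and $u\ne u^\tau$, then $\cE_\tau(u)>\cE_\tau(u^\tau)$, and so $F(u)<F(u^\tau)$. Hence $u_\varepsilon=u^\tau$ is the unique solution of \eqref{Pfin}.

\emph{Tangency.} Let $Y$ be a weak limit point of $u_\varepsilon/\varepsilon$ as $\varepsilon\to0$. Along the corresponding sequence, convergence is strong in $H^b$ for $b<s$. Proposition \ref{prop:resp}(I) and the inequality $F(u_\varepsilon)\ge F(\varepsilon\Topt)$ give $J(Y)\ge\nu$. By Theorem \ref{thm:inf}, $Y=\Topt$. Since $\cost{\Topt}=1$, the convergence is strong in $H^s$.

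\emph{The optimal value.} Suppose that Proposition \ref{prop:chart} applies, and let $w$ be small in $H^{[2]}$. Put $a_n=2^n\big(F_j(u(2^{-n}w))-F_j(0)\big)$. Applying (III) to the coordinates $0$, $2^{-n-1}w$, $2^{-n}w$ gives $|a_n-a_{n+1}|\le C2^{-n}\|w\|_{[0]}^2$. Also
\[
2^nu(2^{-n}w)=A^{-1}\big(w\circ h_{u(2^{-n}w)}^{-1}\big).
\]
These functions are bounded in $H^s$, and the conjugacies tend uniformly to the identity. So the functions converge to $A^{-1}w$ in $H^b$ for $b<s$, and $a_n\to J_j(A^{-1}w)$. Using (III) also for $Q$, we find
\begin{gather*}
|F(u(w))-F(0)-J(A^{-1}w)|\le C\|w\|_{[0]}^2,\\
\big|\cost{u(w)}^2-\|w\|_{[0]}^2\big|\le C\|w\|_{[2]}\|w\|_{[0]}^2 .
\end{gather*}
For $w=w(u_\varepsilon)$, Lemma \ref{lem:gain} and \eqref{taueps} give $\|w\|_{[2]}\le C\varepsilon$. Hence $\cost{A^{-1}w}=\|w\|_{[0]}\le\varepsilon+C\varepsilon^2$, and $F(u_\varepsilon)\le F(0)+\nu\varepsilon+C\varepsilon^2$. For the reverse inequality, note that $A\Topt\in H^{[2]}$ by Theorem \ref{thm:inf}(I). Take $w=(\varepsilon-C'\varepsilon^2)A\Topt$, with $C'$ so large that $\cost{u(w)}\le\varepsilon$.

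In case (O) with $s>2$, the same dyadic summation applied to \eqref{euler} gives $|F(u)-F(0)-J(u)|\le C\|u\|_{2+t}^2$ for $u$ small in $H^{3+t}$. This applies to $u_\varepsilon$ by \eqref{gain2} and \eqref{taueps}, and to $\varepsilon\Topt$ by Theorem \ref{thm:inf}(I). \qed

\appendix

\section{Estimates for the transfer operators}\label{app:A}

We use the following facts, valid for $b>3/2$; see \cite{IKT} and \cite[Appendix B]{EK}. The orientation-preserving $H^b$ diffeomorphisms of the circle form a topological group. For $0\le t\le b$, the map $(f,k)\mapsto f\circ k$ is continuous into $H^t$ for $f\in H^t$ and $k$ in this group, with locally bounded operator norms. For $0\le t\le b-1$, multiplication $H^{b-1}\times H^t\to H^t$ is bounded. In this appendix $L_S$ denotes the transfer operator of a covering map $S$. By these facts, for $t\le b-1$ the operator $L_k$ is locally bounded on $H^t$ and strongly continuous in the diffeomorphism $k$.

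\subsection{Proof of Proposition \ref{prop:stab}}

Let $S$ be a $C^\infty$ covering map of the circle, and put
\[
a_S(x)=\sum_{Sy=x}|S'(y)|^{-1-2t},\qquad M_S=\max a_S^{1/2}.
\]
We argue as in \cite{Fa}. The $L^2$ adjoint of $L_S$ is $f\mapsto f\circ S$. By the change of variables formula for pseudodifferential operators, $L_S\Lambda^{-2t}L_S^*$ is pseudodifferential with principal symbol $a_S(x)|\xi|^{-2t}$. So $\Lambda^tL_S\Lambda^{-2t}L_S^*\Lambda^t$ is multiplication by $a_S$ plus a compact operator on $L^2$. The essential norm of $L_S$ on $H^t$ is therefore $M_S$, and by Ehrling's lemma
\[
\|L_Sf\|_t\le2M_S\|f\|_t+C_S\|f\|_{L^1}.
\]
Writing $T_u$ as a linear covering composed with a diffeomorphism shows that $L_u$ is uniformly bounded and strongly continuous.

Let $C_0$ bound the norm of $L_k$ on $H^t$ for $k$ in a fixed open neighbourhood $\mathcal V$ of the identity. Given $\rho(t)<\rho'<1$, use \eqref{rho} to choose $n$ with $2C_0M_{T_0^n}<\rho'^n$. Choose a smooth $S$ so close to $T_0^n$ in $H^b$ that $2C_0M_S<\rho'^n$ and $S^{-1}\circ T_0^n\in\mathcal V$. For small $u$ we then have $T_u^n=S\circ k$ with $k\in\mathcal V$. Hence
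\[
\|L_u^nf\|_t\le\rho'^n\|f\|_t+C\|f\|_{L^1}
\]
uniformly in $u$. The operators $L_u$ have norm $1$ on $L^1$, and $H^t\subset L^1$ is compact. Hennion's theorem \cite{He} bounds the essential spectral radius by $\rho'$. The statement on eigenspaces then follows from \cite[Lemma A.3]{Ba}.

Since $L_u\to L_0$ strongly on $L^1$, compactness gives $\|L_u-L_0\|_{H^t\to L^1}\to0$. This convergence and the uniform inequality above are the hypotheses of the Keller--Liverani theorem \cite{KL}. It gives the uniform resolvent bound on compact subsets of $\{|z|>\rho'\}$ away from the spectrum of $L_0$, and the constancy of ranks. Strong continuity of the resolvents follows from the resolvent identity. \qed

\subsection{Proof of Proposition \ref{prop:resp}}

Let $T$ be an expanding map, let $Y$ be small, and put $k_\theta=T^{-1}\circ(T+\theta Y)$. Let $V$ be a primitive of $v$ on $\R$. Then $L_Tv=L_{T+Y}((V\circ k_1)')$ and $\partial_\theta(V\circ k_\theta)=Y\,(v/T')\circ k_\theta$. Consequently
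\begin{equation}\label{diff}
(L_{T+Y}-L_T)v=-L_{T+Y}\Big[\Big(Y\int_0^1(v/T')\circ k_\theta\,d\theta\Big)'\Big].
\end{equation}

(I) We work on $H^{b-1}$. Continuity of the $F_j$ follows from Proposition \ref{prop:stab}. For $v\in H^{r-1}$ we have $v/T_0'\in H^b$. So \eqref{diff} shows that
\[
\delta^{-1}(L_{\delta\tilde Y}-L_0)v\to-L_0\big((Yv/T_0')'\big)\quad\text{in }H^{b-1}.
\]
We insert this limit in the identities
\[
f_u-f_0=(I-L_u)^{-1}(L_u-L_0)f_0,\qquad(\lambda_j(u)-\lambda_j)\Pi_uv_j=\Pi_u(L_u-L_0)v_j .
\]
The projection $\Pi_u$, and $(I-L_u)^{-1}$ on functions of zero mean, are contour integrals of the resolvent. They are thus uniformly bounded and strongly continuous, and we obtain \eqref{JO} and \eqref{JE}.

(II) For $u$ small in $H^{2+t}$, the functions $f_u$ and $f_u/T_u'$ are bounded in $H^{1+t}$. The argument of (I), with $T=T_u$ and convergence in $H^t$, gives
\[
DF(u)Y=-\int c\,(I-L_u)^{-1}L_u\big((Yf_u/T_u')'\big).
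\]
This is $O(\|Y\|_{1+t})$.

By continuity it suffices to prove \eqref{euler} when $T_u$ and $Y$ are $C^\infty$. The density $f$ of $T_u+\theta Y$ is then smooth in $(\theta,x)$; see \cite{GL} and \cite[Section 2.5]{Ba}. Write $L=L_{u+\theta Y}$. Duality gives $(\partial_\theta^lL)g=(-1)^l(L(Y^lg))^{(l)}$. Differentiating $Lf=f$ we get
\[
(I-L)\dot f=-(L(Yf))',\qquad(I-L)\ddot f=(L(Y^2f))''-2(L(Y\dot f))'.
\]
Proposition \ref{prop:stab} with $b=3+t$ now gives in turn $\|f\|_{2+t}\le C$, $\|\dot f\|_{1+t}\le C\|Y\|_{2+t}$ and $\|\ddot f\|_t\le C\|Y\|_{2+t}^2$, for $|\theta|\le1$. \qed

\section{Estimates in the coordinates given by the conjugacy}\label{app:B}

For small $\eta>0$, let $\cG$ be the set of increasing maps $h:\R\to\R$ such that $h-\id$ is $1$-periodic, $|h-\id|\le1$, and
\[
\tfrac12|x-y|^{1+\eta}\le|h(x)-h(y)|\le2|x-y|^{1-\eta}\qquad\text{for }|x-y|\le1 .
\]
This set is convex. We give it the distance of $C^{1-\eta}$.

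We write $t-$ for an arbitrary fixed exponent slightly smaller than $t$. Each statement below holds once $\eta$ is small enough in terms of the exponents it involves. Only finitely many exponents are used. We choose them first, then $\eta$, and finally $\varepsilon_1$.

\subsection{Composition with the conjugacy}

\begin{lemma}\label{lem:conj}
The maps $h_u^{\pm1}$ depend continuously on $u\in C^1$ in the uniform norm. If $\|u\|_{C^1}$ is small then $h_u\in\cG$, and $\|h_u-\id\|_{C^{1-\eta}}\to0$ as $\|u\|_{C^1}\to0$.
\end{lemma}

\begin{proof}
The maps $h_u$ and $h_u^{-1}$ are the fixed points of the uniform contractions $h\mapsto T_u^{-1}\circ h\circ T_0$ and $h\mapsto T_0^{-1}\circ h\circ T_u$. This gives continuity.

Let $0<y-x\le1$, and write $x_l=T_0^lx$, $y_l=T_0^ly$. Let $n$ be least with $|x_n-y_n|\ge1$, so that $n\le C(1+|\log(y-x)|)$. Put $q_l=|h_u(x_l)-h_u(y_l)|/|x_l-y_l|$. The ratio $q_{l+1}/q_l$ is the mean of $|T_u'|$ between $h_u(x_l)$ and $h_u(y_l)$, divided by the mean of $|T_0'|$ between $x_l$ and $y_l$. These ratios and $q_n$ tend to $1$ uniformly as $\|u\|_{C^1}\to0$. Thus $|\log q_0|\le o(1)(1+|\log(y-x)|)$. This gives the bounds defining $\cG$, even with $\eta/2$ in place of $\eta$. The last claim follows by interpolation with the uniform norm.
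\end{proof}

We call a map $\Psi$ from a convex set to a normed space $C^{1,1}$ if it is bounded, Lipschitz, and satisfies $\|\Psi(x+z)+\Psi(x-z)-2\Psi(x)\|\le C\|z\|^2$. By Taylor's formula, for periodic $\phi\in C^3$,
\begin{equation}\label{nem}
h\mapsto\phi\circ h\ \text{ is $C^{1,1}$ from $\cG$ to $C^{1-\eta}$}.
\end{equation}
Write $U_hf=f\circ h$. Operators involving $U_h$ are defined on smooth functions and extended by continuity.

\begin{lemma}\label{lem:key}
Let $M$ be a multiplier of order $\mu$, and let $t,t'\in(0,1)$ satisfy $t'<t-\mu$. The operators $U_hMU_{\tilde h}^{-1}:H^t\to H^{t'}$ are bounded uniformly in $h,\tilde h\in\cG$. Moreover $h\mapsto M_h:=U_hMU_h^{-1}$ is $C^{1,1}$ from $\cG$ to $\mathcal L(H^t,H^{t'})$.
\end{lemma}

\begin{proof}
Let $f$ be smooth. The zero frequency contributes a constant multiple of $\int f\,d\tilde h=\int f-\int(\tilde h-\id)f'$. This is affine in $\tilde h$, and it is bounded because $C^{1-\eta}\subset H^{1-t}$.

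Split the other frequencies smoothly into dyadic pieces $|\xi|\asymp2^j$, $j\ge0$. The $j$th piece of $M$ is convolution on $\R$ with $G_j'$, where
\begin{equation}\label{Gj}
|G_j^{(l)}(z)|\le C_l\,2^{j(\mu+l)}(1+2^j|z|)^{-4}\qquad(l\ge0).
\end{equation}
Since $f\circ\tilde h^{-1}\in C^{1-\eta}$ and $\mu<1-\eta$, the dyadic series converges uniformly. After a change of variables and an integration by parts, its $j$th term contributes
\[
\int_\R G_j'(h(x)-\tilde h(y))f(y)\,d\tilde h(y)=\int_\R G_j(h(x)-\tilde h(y))f'(y)\,dy
\]
to $U_hMU_{\tilde h}^{-1}f(x)$. When $\tilde h=h$, we differentiate this at most twice along a segment of $\cG$ with direction $g$, normalised by $\|g\|_{C^{1-\eta}}=1$. We are led to the operators $\mathcal K$ with kernels
\[
\kappa(x,y)=G_j^{(k)}(z)\,p^k,\qquad z=h(x)-\tilde h(y),\quad p=g(x)-g(y).
\]
Here either $k=0$ and $g=0$, or $k\in\{1,2\}$ and $\tilde h=h$. It suffices to bound their norms from $H^{t-1}$ to $H^{t'}$ by a sequence summable in $j$.

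The definition of $\cG$ gives $|p|\le C|z|^{1-2\eta}$, so $2^j|p|\le C2^{2j\eta}(1+2^j|z|)$. By \eqref{Gj}, at all points within $O(2^{-j})$ of $(z,p)$, the partial derivatives of order $l\le2$ of the function $G_j^{(k)}(z)p^k$ are at most $2^{jl}\bar\kappa(x,y)$, where
\[
\bar\kappa(x,y)=C2^{j(\mu+4\eta)}\big(1+2^j|h(x)-\tilde h(y)|\big)^{-2}.
\]
Write $\delta_af=f(\cdot+a)-f$ and $\vartheta(a)=\min\{1,2^j|a|^{1-\eta}\}$. Translating $x$ or $y$ by $a$ with $\vartheta(a)<1$ moves $(z,p)$ by $O(2^{-j}\vartheta(a))$. We use the mean value theorem for such increments and the triangle inequality for larger ones. This bounds the kernel of $\delta_a\mathcal K\delta_{a'}$ by $C\vartheta(a)\vartheta(a')$ times a sum of at most four translates of $\bar\kappa$. By the lower bound in the definition of $\cG$, the integral of $\bar\kappa$ in either variable is at most $C2^{j(\mu-1+5\eta)}$. Schur's test gives
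\[
\|\delta_a\mathcal K\delta_{a'}\|_{L^2\to L^2}\le C2^{j(\mu-1+5\eta)}\vartheta(a)\vartheta(a').
\]
The same holds if one or both differences are omitted together with their factors $\vartheta$.

For $0<\sigma<1-\eta$, the operator $e_n\mapsto|n|^\sigma e_n$ is a constant multiple of $\int_\R\delta_a|a|^{-1-\sigma}da$, and $\int_\R\vartheta(a)|a|^{-1-\sigma}da\le C2^{j\sigma/(1-\eta)}$. Taking $\sigma=t'$ on the left and $\sigma=1-t$ on the right, we conclude that
\[
\|\mathcal K\|_{H^{t-1}\to H^{t'}}\le C2^{j(\mu-1+5\eta+(t'+1-t)/(1-\eta))}.
\]
As $\eta\to0$ the coefficient of $j$ tends to $\mu+t'-t<0$.
\end{proof}

Taking $M=I$, we see that $U_h$ and $U_h^{-1}$ are uniformly bounded from $H^t$ to $H^{t-}$ for $0<t<1$. For $t>1/2$ they act by ordinary composition. By density, they are inverse to each other and respect products $H^q\times H^t\to H^t$ for $\max\{t,1/2\}<q<1$. Similarly, the pairing $\int f\,dg=\int fg'$ satisfies
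\begin{equation}\label{pair}
\int f\,dg=\int U_hf\,d(U_hg)\qquad(f\in H^t,\ g\in H^{t'},\ t,t'\in(0,1),\ t+t'>1).
\end{equation}

\subsection{Second differences of the conjugacy}

Fix $u_-,u_\circ,u_+\in\cU$, let $w_i,d_1,d_2$ be as in Proposition \ref{prop:chart}, and write $h_i=h_{u_i}$. For a triple $x=(x_-,x_\circ,x_+)$ in a normed space put
\[
\Delta_1x=\max_\pm\|x_\pm-x_\circ\|,\qquad\Delta_2x=\|x_++x_--2x_\circ\|.
\]
We call $x$ \emph{regular} if $\|x_i\|\le C$, $\Delta_1x\le Cd_1$ and $\Delta_2x\le Cd_2$, with $C$ independent of the choice of the $u_i$. Thus $(w_i)$ is regular in $H^{[-9]}$.

If $\Psi$ is $C^{1,1}$ with Lipschitz constant $\ell$, then inserting the midpoint of $x_+$ and $x_-$ gives
\begin{equation}\label{chain}
\Delta_1\Psi(x)\le\ell\,\Delta_1x,\qquad\Delta_2\Psi(x)\le\ell\,\Delta_2x+C(\Delta_1x)^2 .
\end{equation}
For any bilinear product,
\begin{equation}\label{prod}
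\begin{split}
x_+y_++x_-y_--2x_\circ y_\circ={}&x_\circ(y_++y_--2y_\circ)+(x_++x_--2x_\circ)y_\circ\\
&+\textstyle\sum_\pm(x_\pm-x_\circ)(y_\pm-y_\circ).
\end{split}
\end{equation}
For inverses $y_i=x_i^{-1}$ we have $y_\pm-y_\circ=-y_\pm(x_\pm-x_\circ)y_\circ$ and
\begin{equation}\label{inv}
y_++y_--2y_\circ=-y_\circ(x_++x_--2x_\circ)y_\circ-\textstyle\sum_\pm(y_\pm-y_\circ)(x_\pm-x_\circ)y_\circ .
\end{equation}
Since $d_1^2\le d_2$, regularity is preserved by $C^{1,1}$ maps, by bounded bilinear maps, and by inversion when the inverses are bounded.

\begin{lemma}\label{lem:h}
The triple $g_i=h_i-\id$ is regular in $C^{1-\eta}$.
\end{lemma}

\begin{proof}
For $h\in\cG$ and $w\in H^{[-9]}$, let $u=A^{-1}(w\circ h^{-1})$ and define $E_hw=u\circ h$. The function $u$ is $C^1$. Writing $\partial$ for differentiation, we have
\[
E_hw(x)=\big((A^{-1})_hw\big)(0)+\int_0^x(\partial A^{-1})_hw\;dh .
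\]
The multiplier $\partial A^{-1}$ has order $7/4-s$, and $s-1-9\beta>1/2+\beta$. By Lemma \ref{lem:key}, both conjugated multipliers are $C^{1,1}$ in $h$ as operators from $H^{[-9]}$ to $H^{1/2+\beta}\subset C^\beta$. For $\eta<\beta$, Young's inequality \cite{Yo} says that $(\phi,h)\mapsto\int_0^\cdot\phi\,dh$ is bounded from $C^\beta\times C^{1-\eta}$ to $C^{1-\eta}$ on $[0,1]$. Hence $h\mapsto E_h$ is $C^{1,1}$ from $\cG$ to $\mathcal L(H^{[-9]},C^{1-\eta})$.

The conjugacy equation reads
\[
g_i\circ T_0-T_0'g_i=N(g_i)+E_{h_i}w_i,\qquad N(g)=T_0\circ(\id+g)-T_0-T_0'g .
\]
By \eqref{nem}, $N$ is $C^{1,1}$. Its Lipschitz constant on a ball about $0$ in $C^{1-\eta}$ tends to $0$ with the radius.

We check that the left side defines an invertible operator on $C^{1-\eta}$. Let $Bg=(g\circ T_0)/T_0'$, and let $[\,\cdot\,]$ be the H\"older seminorm. Then $\|Bg\|_\infty\le\alpha\|g\|_\infty$, and the mean value theorem gives $[Bg]\le\alpha^\eta[g]+C\|g\|_\infty$. So $B$ has spectral radius less than $1$, and $-T_0'(I-B)$ is invertible.

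As $\varepsilon_1\to0$, both $\|w_i\|_{[-9]}$ and $\|g_i\|_{C^{1-\eta}}$ tend to $0$. By \eqref{chain} and \eqref{prod},
\[
\Delta_1g\le o(1)\Delta_1g+Cd_1,\qquad\Delta_2g\le o(1)\Delta_2g+C\big((\Delta_1g)^2+d_1\Delta_1g+d_2\big).
\]
For small $\varepsilon_1$ the first term on each right side can be absorbed.
\end{proof}

\subsection{Second differences of the transfer operator}

Write $U_i=U_{h_i}$, $T_i=T_{u_i}$ and $L_i=L_{u_i}$. For real $t$, call a triple $(f_i)$ \emph{$t$-regular} if $f_i=\Lambda^{3/4-t}U_i^{-1}\phi_i$ for a triple $(\phi_i)$ that is regular in $H^{3/4}$. Fix $b\in(s_*,r-2)$ with $b\le s-10\beta$.

\begin{lemma}\label{lem:calc}
\ \begin{enumerate}
\item[(I)] A multiplier of order $\mu$ sends $t$-regular triples to $t'$-regular triples if $t'<t-\mu$.
\item[(II)] Let $t=k+\theta$, with $k\ge0$ an integer and $0<\theta<1$. If $(f_i)$ is $t$-regular, then $(U_if_i^{(k)})$ is regular in $H^{\theta-}$, and $(U_if_i^{(l)})$ is regular in $H^{1-}$ for $l<k$. Conversely, if $f_i\in H^t$ and $(U_if_i^{(l)})$ is regular in $H^\theta$ for all $l\le k$, then $(f_i)$ is $(t-)$-regular.
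\item[(III)] If $t\in(1/2,b-1)$ is not an integer and $(f_i)$ is $t$-regular, then $(L_if_i)$ is $(t-)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:h}, the triples $(M_{h_i})$ are regular in the operator spaces of Lemma \ref{lem:key}. For (I), apply this on $H^{3/4}$ to $\Lambda^{t'-t}M$, which has negative order. For (II) with $k=0$, apply it to $\Lambda^{3/4-t}$ in one direction and to $\Lambda^{t'-3/4}$, with $t'<t$, in the other. The case $k\ge1$ follows from this and (I), using $\partial^l$ in one direction and $(1+\partial)^{-k}$ in the other.

For (III), note that $U_iAu_i=w_i$. By (I) and (II), $(u_i')$ is $t$-regular, since $t<s-1-9\beta$. Write $t=k+\theta$. As $t<r-3$, we have $T_0^{(l+1)}\in C^3$ for $l\le k$, so \eqref{nem} applies to these functions. Hence $(T_i')$ satisfies the same conclusions of (II) as $(f_i)$.

Put $\Sigma_Tg(x)=\sum_{Ty=x}g(y)$. The conjugacy equation gives $U_i\Sigma_{T_i}=\Sigma_{T_0}U_i$. For $l\le k$, therefore,
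\[
U_i(L_if_i)^{(l)}=\pm\Sigma_{T_0}U_i\Big[\Big(\frac1{T_i'}\partial\Big)^l\frac{f_i}{T_i'}\Big],
\]
where the sign is that of $T_0'$. The bracket is a polynomial in $1/T_i'$ and the derivatives of $T_i'$ and $f_i$. The total number of derivatives in each monomial is $l$.

If $k\ge1$, at most one factor of a monomial carries $k$ derivatives. After applying $U_i$, that factor is regular in $H^{\theta-}$. The others are regular in the algebra $H^{1-}$, which multiplies $H^{\theta-}$. For the factor $1/T_i'$ we use \eqref{inv}; the inverses are bounded because $|T_i'|>1$ and the Sobolev exponent lies in $(0,1)$. If $k=0$, both factors are regular in the algebra $H^{\theta-}$. In either case, since $\Sigma_{T_0}$ is bounded on $H^{\theta-}$, the converse in (II) completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:chart}}

Part (I) follows from Lemmas \ref{lem:conj} and \ref{lem:key}.

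For (II), note that $\cU$ is convex and compact in $C^1$. By (I), the map $u\mapsto A^{-1}(w\circ h_u^{-1})$ sends $\cU$ to itself. By Lemma \ref{lem:conj} it is continuous into distributions, hence into $C^1$ by compactness. Schauder's theorem gives a fixed point $u$, and then $w(u)=w$. If two elements of $\cU$ have the same coordinate $w$, Lemma \ref{lem:h} with $d_1=0$ shows that they have the same conjugacy. They are therefore equal.

We prove (III) for each type of $G$ in turn.

\emph{The form $Q$.} Let $M$ be a multiplier of order $1/2$ whose symbol is $i(1+n^2)^{3/4}/(2\pi n)$ at integers $n\ne0$. For real functions, $\langle f,g\rangle_{H^{3/4}}=\int f\int g+\int Mf\,dg$. By \eqref{pair}, with $h=h_u$,
\[
Q_u(w,\tilde w)=\int w\,dh\int\tilde w\,dh+\int M_hw\;d\tilde w .
\]
The first two integrals are bounded and affine in $h$. By Lemma \ref{lem:key}, $M_h$ is $C^{1,1}$ in $h$ as an operator from $H^{[2]}$ to $H^{1/4+\beta}$. The last pairing is bounded on $H^{1/4+\beta}\times H^{[-1]}$. The claim follows from Lemma \ref{lem:h}.

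\emph{Spectral projections.} Fix a non-integer $t_1\in(s_*-1,b-1)$ and put $P_i=U_i\Lambda^{t_1-3/4}$. Let $\Gamma$ be a small circle around $\lambda_j$, or around $1$ in case (O). For $z\in\Gamma$ set
\[
\hat L_i=P_iL_iP_i^{-1},\qquad\hat R_i(z)=P_i(z-L_i)^{-1}P_i^{-1}.
\]
Let $q$ be close to $3/4$. For $\phi$ in the unit ball of $H^q$, parts (I) and (II) of Lemma \ref{lem:calc} show that $(P_i^{-1}\phi)$ is $t$-regular for any fixed $t<t_1+q-3/4$, uniformly in $\phi$. Applying part (III), and then (I) and (II) again, we see that $(\hat L_i)$ is regular in $\mathcal L(H^q,H^{q-})$. By Proposition \ref{prop:stab} and Lemma \ref{lem:key}, the operators $\hat R_i(z)$ are uniformly bounded from $H^q$ to $H^{q-}$.

We now use \eqref{inv} with $x_i=z-\hat L_i$, lowering the exponent slightly at each of the at most five factors. This shows that $(\hat R_i(z))$ is regular in $\mathcal L(H^q,H^{q-})$, uniformly in $z\in\Gamma$. Integrating over $\Gamma$, the same holds for $\hat\Pi_i=P_i\Pi_{u_i}P_i^{-1}$.

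\emph{Eigenvalues.} Let $\phi=P_\circ\Pi_{u_\circ}v_j$, and fix $q$ slightly below $3/4$. The function $\Pi_{u_\circ}v_j$ is close to $v_j$ in $H^{b-1}$. So $\|\phi\|_{3/4}\le C$, and $\|\phi\|_q\ge C^{-1}$ because $P_\circ^{-1}:H^q\to L^2$ is uniformly bounded. We have
\[
\lambda_j(u_i)=\frac{\langle\hat L_i\hat\Pi_i\phi,\phi\rangle_{H^q}}{\langle\hat\Pi_i\phi,\phi\rangle_{H^q}} .
\]
Numerator and denominator are regular triples. The denominator equals $\|\phi\|_q^2+O(d_1)$ and $d_1\le C\varepsilon_1$, so it stays away from $0$. Thus $(\lambda_j(u_i))$ is regular. Since $\lambda_j\neq0$, so is $(|\lambda_j(u_i)|)$.

\emph{Observables.} Since $P_i\mathbf 1=\mathbf 1$, we have $P_if_{u_i}=\hat\Pi_i\mathbf 1$. By Lemma \ref{lem:calc}, $(f_{u_i})$ is $(t_1-)$-regular. As $t_1>1/2$, the triple $(U_if_{u_i})$ is regular in $H^{1/2}$. After subtracting a constant from $c$, we may write $c=\Phi'$ with $\Phi\in C^3$ periodic. By \eqref{pair},
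\[
F(u_i)=\int U_if_{u_i}\;d(\Phi\circ h_i).
\]
By \eqref{nem} and Lemma \ref{lem:h}, $(\Phi\circ h_i)$ is regular in $C^{1-\eta}\subset H^{1/2}$. The pairing is bounded on $H^{1/2}\times H^{1/2}$, so $(F(u_i))$ is regular. \qed

\end{document}
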